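\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Equalizing the Bids: A Short Proof of the Regret Bounds\\ for Repeated First-Price Auctions with Hints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online display advertising now runs largely on first-price auctions, where a bidder must learn how much to bid, often helped by a prediction of the highest competing bid. Zhang, Han, Zhou, Flores and Weissman determined the minimax regret of this problem up to a logarithmic factor, and showed that a hint interval is worth strictly more than a single hint. We give a short, self-contained proof of their upper and lower bounds. Both upper bounds, for the original algorithms, follow from one telescoping sum. Both lower bounds follow from one random sequence on which all undominated bids earn the same expected reward, with no information theory. The same two lemmas also apply to varying private values and sparse competing bids.
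\end{abstract}

\section{Introduction}

Between 2017 and 2019 the major display-advertising exchanges moved from second-price to first-price auctions. Truthful bidding stopped being optimal, and a literature on learning to bid followed. Balseiro et al.\ \cite{BGMMS} treated a bidder who learns only whether she won. Han, Zhou and Weissman \cite{HZW} obtained $\widetilde O(\sqrt T)$ regret over $T$ rounds when the winning bid is announced and the competing bids are iid. Han et al.\ \cite{HZFOW} obtained the same rate against adversarial competing bids under full feedback.

Zhang et al.\ \cite{ZHZFW} then gave the bidder a \emph{hint}, that is, a prediction of the highest competing bid. Their main result (Theorems 1 and 2 there) concerns a fixed private value and hints of total error $L$, measured in $q$-th moment. Up to a factor $\sqrt{\log T}$, the minimax regret is $(T^{1/(q+1)}L^{q/(q+1)})^{1/2}$ if each hint comes with its accuracy, and $(TL)^{1/4}$ if it does not.

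Their upper bound recenters the rewards, applies Bernstein's inequality and bounds a variance. It then reuses the resulting estimate at all intermediate times and sums by parts. Their lower bounds are two separate applications of Le Cam's method, each with its own pair of hypotheses and its own Kullback--Leibler computation.

We prove the same result without any of these steps. The proof of Theorems~\ref{thm:interval} and~\ref{thm:single} is contained in Appendices~\ref{app:upper} and~\ref{app:lower}, and uses only the inequalities of Jensen, Markov and H\"older. The rates and algorithms belong to \cite{ZHZFW}; our contribution is the argument.

\section{Problem Formulation}

We use the model of \cite{ZHZFW}, with $T\ge2$ rounds. In round $t$ the bidder sees a private value $v_t$ and a hint $h_t$, bids $b_t$, and then sees the highest competing bid $m_t$. The sequence $(v_t,h_t,m_t)_{t\le T}$ takes values in $[0,1]^3$. It has an arbitrary joint law, independent of the bidder's coins. A proposed bid above $v_t$ is lowered to $v_t$, so the reward and the \emph{loss} of $b\ge0$ are
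\[
r_t(b)=(v_t-b)_+\,\one\{b\ge m_t\},\qquad \ell_t(b)=r_t(m_t)-r_t(b)\in[0,1].
\]
Let $\mathcal F$ be the class of nondecreasing $1$-Lipschitz maps $[0,1]\to[0,1]$. The regret of a policy $\pi$ is
\[
\Reg(\pi)=\E\Big[\sup_{f\in\mathcal F}\sum_{t=1}^T r_t(f(v_t))-\sum_{t=1}^T r_t(b_t)\Big]
=\E\Big[\sum_{t=1}^T\ell_t(b_t)-\inf_{f\in\mathcal F}\sum_{t=1}^T\ell_t(f(v_t))\Big].
\]

Fix $q\in[1,\infty)$ and $L\in[1,T]$. An instance is \emph{admissible} if it comes with numbers $\sigma_t\ge0$ such that
\begin{equation}\label{eq:moment}
\E|h_t-m_t|^q\le\sigma_t^q\quad(t=1,\dots,T),\qquad \sum_{t=1}^T\sigma_t\le L.
\end{equation}
Requiring equality in the sum changes nothing, since the $\sigma_t$ can be increased. With \emph{hint intervals} the bidder sees $\sigma_t$ together with $h_t$. With \emph{single hints} she never sees it. We write
\[
\Lambda_q=T^{\frac1{q+1}}L^{\frac q{q+1}}\in[1,T],\qquad\text{so that}\quad \Lambda_1=\sqrt{TL}.
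\]

\section{The Regret under Hint Intervals and Single Hints}\label{sec:main}

\subsection{Online Learning with Small Losses}

Multiplicative weights has small regret when some expert has small loss \cite{LW,FS}. Han et al.\ \cite{HZFOW} brought this principle to first-price auctions, and \cite{ZHZFW} built such an expert from the hints. Small-loss bounds with changing learning rates go back to Auer, Cesa-Bianchi and Gentile \cite{ACG}. More direct analyses were given by Hutter and Poland \cite{HP} for the perturbed leader, and by de Rooij et al.\ \cite{REGK} for AdaHedge. Those algorithms tune the rate from observed losses, whereas the rate in \cite{ZHZFW} is prescribed by the $\sigma_t$.

Our Lemma~\ref{lem:upper} is a small-loss bound for prescribed rates. Its potential, and the monotonicity of that potential in the rate, are standard \cite{KV,REGK}. The closest argument we know is \cite[Theorems 7 and 8]{HP}. The first of those proofs telescopes the square root of the learner's loss and solves a quadratic inequality. The second bounds a penalized minimum by a multiple of $\eta_t^{-2}$ and sums by parts. We telescope the square root of the expected potential, which makes both finishing steps unnecessary.

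For lower bounds, it is classical to make all actions equally good on average and let the oracle profit from the fluctuations \cite[Section 3.7]{CL}. Our two-point law is of equal-revenue type, and is a rescaled midpoint of the two hypotheses tested in \cite{ZHZFW}. Hu et al.\ \cite{HFYZZ} also avoid Le Cam's method in first-price auctions, for dynamic regret. The fourth-moment estimate that we use is classical; see \cite{BK} for a sharp binomial bound.

\subsection{Main Results}

The policies $\pi_1$ and $\pi_2$ are those of \cite{ZHZFW}, recalled in Section~\ref{sec:alg}. Throughout, $c$ and $C$ are positive absolute constants, and suprema are over admissible instances.

\begin{theorem}\label{thm:interval}
Let $v_t\equiv1$, and let hint intervals be observed. Then
\[
\sup\Reg(\pi_1)\le C\sqrt{(q+1)\,\Lambda_q\log T},\qquad
\inf_\pi\sup\Reg(\pi)\ge\frac{\sqrt{\Lambda_q}}{19}.
\]
\end{theorem}

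\begin{theorem}\label{thm:single}
Let $v_t\equiv1$, and let single hints be observed. Then for every $q\in[1,\infty)$,
\[
\sup\Reg(\pi_2)\le C\,(TL)^{1/4}\sqrt{\log T},\qquad
\inf_\pi\sup\Reg(\pi)\ge\frac{(TL)^{1/4}}{19}.
\]
\end{theorem}

The factor $\sqrt{q+1}$ is hidden in the constant of \cite{ZHZFW}, where it is needed to absorb the additive $\log T$ in their Lemma~1. Appendix~\ref{app:remarks} shows that some dependence on $q$ is unavoidable for $\pi_1$, and that delaying the start of $\pi_1$ removes it. It also shows that $\pi_2$ can be run without knowing $L$.

\subsection{Algorithms and Main Ideas}\label{sec:alg}

Given $n$ experts, let $Z_{t,a}$ be the loss of expert $a$ over rounds $1,\dots,t$. In round $t$, multiplicative weights follows expert $a$ with probability
\begin{equation}\label{eq:weights}
p_{t,a}\propto\exp(-\eta_tZ_{t-1,a}).
\end{equation}
Using rewards in place of negative losses gives the same probabilities. Both policies have $T$ base experts, who bid the constants $1/T,2/T,\dots,1$.
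\begin{itemize}
\item Policy $\pi_1$ adds one expert bidding $h_t+\sigma_t^{q/(q+1)}$, so $n=T+1$. It uses $\eta_t=\min\{1/4,\sqrt{(\log n)/S_t}\}$, where $S_t=\sum_{s\le t}\sigma_s^{q/(q+1)}$.
\item Policy $\pi_2$ adds $T$ experts bidding $h_t+j/T$ for $0\le j<T$, so $n=2T$. It uses $\eta_t\equiv\min\{1/4,\sqrt{(\log T)/\Lambda_1}\}$.
\end{itemize}

The proof has two ideas.
\begin{itemize}
\item The bidder's expected loss in round $t$ is at most $1+\eta_t$ times the increase of a potential $\mu_t$. The hint expert serves only to show that $\eta_t\sqrt{\mu_t}\le2\sqrt{\log n}$. The excess $\sum_t\eta_t(\mu_t-\mu_{t-1})$ therefore telescopes.
\item Let the hint be $0$, and let $m_t$ be $\eps$ with probability $\eps$ and $0$ otherwise. No bid earns more than $1-\eps$ on average, yet in hindsight the better of the bids $0$ and $\eps$ gains a further $\Omega(\sqrt{\eps T})$. If $\sigma_t$ must be announced, every round uses $\eps^{1+1/q}$ of the budget $L$. If it is hidden, only the wrong hints are charged, which is $\eps^2$ per round on average. This difference is the gap between the two theorems.
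\end{itemize}

\section{Varying Private Values and Sparse Competing Bids}\label{sec:sparse}

The same two lemmas give the following extension, which is not needed for Section~\ref{sec:main}.

\begin{theorem}\label{thm:sparse}
Let the $v_t$ be arbitrary, and let $m_1,\dots,m_T$ take at most $K\ge2$ distinct values, at unknown locations. Put $\Lambda=\Lambda_q$ for hint intervals and $\Lambda=\Lambda_1$ for single hints. Then
\[
c\min\big\{\sqrt{K\Lambda},\ \Lambda,\ \sqrt T\big\}\le\inf_\pi\sup\Reg(\pi)\le
C\min\big\{\sqrt{K\Lambda\log T},\ \Lambda,\ \sqrt T\log T\big\}.
\]
With hint intervals, the upper bound is attained without knowing $L$.
\end{theorem}

Taking $K=T$ removes the sparsity assumption. The theorem thus covers Theorems 3--7 of \cite{ZHZFW} for $K\ge2$, with one difference: their Theorems 5 and 6 have $\sqrt T$ where we have $\sqrt T\log T$. Both papers import this term from \cite{HZFOW}, whose bound contains the logarithm, and we do not claim it without the logarithm. The step functions, the three-way combination and the blocks in our proof follow \cite{ZHZFW}.

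\section{Conclusion}

The regret bounds for bidding with hints reduce to a telescoping sum and the mean deviation of a binomial variable. One hard instance serves both kinds of hints, and the gap between them comes from how its errors are charged. The factor $\sqrt{\log T}$ between the upper and lower bounds is not addressed here.

\appendix

\section{Proof of the Results in Section~\ref{sec:main}}

\subsection{Proof of the Upper Bounds in Theorems~\ref{thm:interval} and~\ref{thm:single}}\label{app:upper}

\begin{lemma}\label{lem:upper}
Let $n\ge2$ experts have possibly random losses $\ell_{t,a}\in[0,1]$, and run \eqref{eq:weights} with deterministic rates $1\ge\eta_1\ge\dots\ge\eta_T>0$. Put $\hat\ell_t=\sum_ap_{t,a}\ell_{t,a}$ and $Z_t^*=\min_aZ_{t,a}$. If $\eta_t^2\,\E Z_t^*\le3\log n$ for all $t$, then
\[
\E\Big[\sum_{t=1}^T\hat\ell_t-Z_T^*\Big]\le\frac{9\log n}{\eta_T}.
\]
\end{lemma}

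\begin{proof}
Let $M_t(\eta)=-\frac1\eta\log\big(\frac1n\sum_ae^{-\eta Z_{t,a}}\big)$, which is nonincreasing in $\eta$ by Jensen's inequality. Put $\mu_0=0$ and $\mu_t=\E M_t(\eta_t)$. Keeping only the best expert in the sum gives
\begin{equation}\label{eq:size}
\mu_t\le\E Z_t^*+\frac{\log n}{\eta_t}\le\frac{4\log n}{\eta_t^2}.
\end{equation}
For $0\le x\le\eta_t$ we have $e^{-x}\le\frac1{1+x}\le1-\frac x{1+\eta_t}$. Together with $-\log(1-y)\ge y$, this yields
\[
M_t(\eta_t)-M_{t-1}(\eta_t)=-\frac1{\eta_t}\log\sum_ap_{t,a}e^{-\eta_t\ell_{t,a}}\ge\frac{\hat\ell_t}{1+\eta_t}.
\]
The rates do not increase, so $\E M_{t-1}(\eta_t)\ge\mu_{t-1}$. Hence $\E\hat\ell_t\le(1+\eta_t)(\mu_t-\mu_{t-1})$, and in particular $\mu_t\ge\mu_{t-1}\ge0$. By \eqref{eq:size},
\[
\eta_t(\mu_t-\mu_{t-1})\le2\eta_t\sqrt{\mu_t}\,\big(\sqrt{\mu_t}-\sqrt{\mu_{t-1}}\big)\le4\sqrt{\log n}\,\big(\sqrt{\mu_t}-\sqrt{\mu_{t-1}}\big).
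\]
Summing over $t$ and using \eqref{eq:size} again,
\[
\sum_{t=1}^T\E\hat\ell_t\le\mu_T+4\sqrt{\mu_T\log n}\le\E Z_T^*+\frac{\log n}{\eta_T}+\frac{8\log n}{\eta_T}.\qedhere
\]
\end{proof}

Raising a bid by $d$ increases its loss by at most $d$. We use this twice. First, when $v_t\equiv1$ the oracle bids a constant, so the best base expert is within $1$ of it in total loss. Second, if $|h_t-m_t|\le d$, then $h_t+d\in[m_t,m_t+2d]$ has loss at most $2d$. So for any values $v_t$ and any $d>0$, Markov's inequality gives
\begin{equation}\label{eq:hint}
\E\,\ell_t(h_t+d)\le2d+(\sigma_t/d)^q.
\end{equation}

\paragraph{Upper bound in Theorem~\ref{thm:interval}.}
Take $d=\sigma_t^{q/(q+1)}$ in \eqref{eq:hint}. The hint expert has expected loss at most $3\sigma_t^{q/(q+1)}$ in round $t$; this is trivially true if $\sigma_t=0$. Hence $\E Z_t^*\le3S_t$, and Lemma~\ref{lem:upper} applies. Concavity gives $S_T\le\Lambda_q$, so
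\[
\Reg(\pi_1)\le1+36\log n+9\sqrt{\Lambda_q\log n}.
\]
The claim follows from $\log n\le2\log T\le2(q+1)T^{1/(q+1)}\le2(q+1)\Lambda_q$.\qed

\paragraph{Upper bound in Theorem~\ref{thm:single}.}
By Jensen's inequality \eqref{eq:moment} holds with $q=1$, and so does \eqref{eq:hint}. Let $j=\lceil\Lambda_1/2\rceil$, so that $j<T$ and $\Lambda_1/2\le j\le\Lambda_1$. The expert bidding $h_t+j/T$ has expected total loss at most $2j+\Lambda_1^2/j\le3\Lambda_1$, and Lemma~\ref{lem:upper} applies. Since $\Lambda_1\ge\sqrt T\ge\log T$, we have $1/\eta_T\le4\sqrt{\Lambda_1/\log T}$. Therefore $\Reg(\pi_2)\le1+72\sqrt{\Lambda_1\log T}$.\qed

\subsection{Proof of the Lower Bounds in Theorems~\ref{thm:interval} and~\ref{thm:single}}\label{app:lower}

Let $v_t\equiv1$, let $\xi_1,\dots,\xi_T$ be independent Bernoulli$(\eps)$ variables, and put $N_t=\sum_{s\le t}\xi_s$. Define
\begin{equation}\label{eq:instance}
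(h_t,m_t)=\begin{cases}(0,\ \eps\xi_t)&\text{if }N_{t-1}<\eps T,\\ (\eps,\ \eps)&\text{otherwise.}\end{cases}
\end{equation}
Then $|h_t-m_t|\le\eps\xi_t$, and on every outcome at most $\eps T+1$ hints are wrong.

\begin{lemma}\label{lem:lower}
If $\eps\le1/2$ and $\eps T\ge1/8$, then on \eqref{eq:instance} every policy has expected regret at least $\sqrt{\eps T}/13$ against the better of the constant bids $0$ and $\eps$.
\end{lemma}

\begin{proof}
A bid $b_t\ge\eps$ earns at most $1-\eps$. A bid $b_t<\eps$ can win only if $\xi_t=0$, and $\xi_t$ is independent of $b_t$. So the bidder earns at most $(1-\eps)T$ in expectation.

The constant bid $\eps$ always earns $(1-\eps)T$. If $X=\eps T-N_T$ is positive, the constant bid $0$ earns $T-N_T=(1-\eps)T+X$. The expected regret is thus at least $\E X_+=\frac12\E|X|$.

Let $s=\E X^2=\eps(1-\eps)T\ge\eps T/2\ge1/16$. Expanding the fourth power gives $\E X^4\le s+3s^2\le19s^2$. By H\"older's inequality,
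\[
\E|X|\ge\frac{(\E X^2)^{3/2}}{(\E X^4)^{1/2}}\ge\sqrt{\frac s{19}}\ge\sqrt{\frac{\eps T}{38}}.\qedhere
\]
\end{proof}

For $\Lambda\in[1,T]$ and $\eps=\Lambda/(2T)$, the lemma gives regret at least $\sqrt\Lambda/19$. It remains to check admissibility.

\paragraph{Lower bound in Theorem~\ref{thm:interval}.}
Take $\Lambda=\Lambda_q$ and announce $\sigma_t\equiv L/T$. Then $\E|h_t-m_t|^q\le\eps^{q+1}\le(\Lambda_q/T)^{q+1}=\sigma_t^q$.\qed

\paragraph{Lower bound in Theorem~\ref{thm:single}.}
Take $\Lambda=\Lambda_1$. Every outcome of \eqref{eq:instance} satisfies
\[
\sum_t|h_t-m_t|\le\eps(\Lambda_1/2+1)\le2\eps\Lambda_1=L.
\]
So every outcome is a deterministic admissible instance, for all $q$, with hidden $\sigma_t=|h_t-m_t|$. On one of them the regret is at least the average.\qed

\medskip
This completes the proof of Theorems~\ref{thm:interval} and~\ref{thm:single}.

\subsection{Three Remarks}\label{app:remarks}

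\paragraph{Dependence on $q$.}
Let $h_t=m_t=0$ and $(\sigma_t)=(1,0,\dots,0)$, so that $L=1$ and $\pi_1$ uses $\eta_t\equiv1/4$. The oracle has no loss, and the base expert bidding $i/T$ has total loss $i$. Jensen's inequality gives $\hat\ell_t\ge M_t(1/4)-M_{t-1}(1/4)$, so $\Reg(\pi_1)\ge M_T(1/4)\ge4\log\frac{T+1}5$. As $\Lambda_q\to1$ when $q\to\infty$, the constant for $\pi_1$ must depend on $q$.

To obtain an absolute constant, follow the hint expert while $S_t\le\log n$. Then start \eqref{eq:weights} from zero losses, with the rates of $\pi_1$. The first stage costs at most $3\min\{S_T,\log n\}\le3\sqrt{\Lambda_q\log n}$. The second occurs only if $S_T>\log n$, and by Lemma~\ref{lem:upper} it then costs at most $1+36\sqrt{\Lambda_q\log n}$.

\paragraph{Unknown $L$.}
Run $\pi_2$ with $\eta_t=\min\{1,\sqrt{(\log n)/Z_{t-1}^*}\}$ and condition on the sequence. Then $\eta_t^2Z_t^*\le\log n+1\le3\log n$, so Lemma~\ref{lem:upper} bounds the conditional regret by $1+9\log n+9\sqrt{Z_T^*\log n}$. Since $\E Z_T^*\le3\Lambda_1$, Jensen's inequality recovers the bound of Theorem~\ref{thm:single}.

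\paragraph{An oracle fixed in advance.}
The lower bounds also hold with the supremum over $f$ outside the expectation. For Theorem~\ref{thm:single} the instances are deterministic, so nothing changes.

For Theorem~\ref{thm:interval}, condition \eqref{eq:instance} on $A=\{N_T<\eps T\}$ or on its complement. The proof of Lemma~\ref{lem:lower} uses the bid $0$ on $A$ and the bid $\eps$ on $A^c$, so one of the two conditional laws gives the bound. Both laws are admissible. Indeed, stopping at the $\lceil\eps T\rceil$-th success shows that $\E[N_T\mid A^c]\le\lceil\eps T\rceil+\eps T\le4\eps T$, and clearly $\E[N_T\mid A]\le\eps T$. By exchangeability, each $\xi_t$ has conditional mean at most $4\eps$. Finally, $4\eps^{q+1}\le(2\eps)^{q+1}=(L/T)^q$.

\section{Proof of the Result in Section~\ref{sec:sparse}}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:sparse}}

By Appendix~\ref{app:upper}, there is a hint expert whose expected loss through round $t$ is at most $3S_t$, where $S_t\le\Lambda$ is nondecreasing and known in round $t$. (For single hints, set $S_t\equiv\Lambda_1$.) For any $n$ experts that include this one, Lemma~\ref{lem:upper} with $\eta_t=\min\{1,\sqrt{(\log n)/S_t}\}$ gives regret
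\begin{equation}\label{eq:generic}
O\big(\log n+\sqrt{\Lambda\log n}\big)
\end{equation}
against the best of them. Consider three policies.

\emph{(i)} The hint expert alone has regret at most $3\Lambda$.

\emph{(ii)} By \cite[Theorem 1]{HZFOW}, some policy has expected regret at most $C\sqrt T\log T$ against all $1$-Lipschitz maps $[0,1]\to[0,1]$, on every sequence $(v_t,m_t)$ in $[0,1]^2$.

\emph{(iii)} Let $\bar x=\lceil Tx\rceil/T$. Apply \eqref{eq:generic} to the hint expert and all step functions
\[
g(v)=\max_{j\le K}\,y_j\one\{\bar v\ge x_j\},\qquad x_j,y_j\in\{0,1/T,\dots,1\}.
\]
Here $\log n=O(K\log T)$. Given $f\in\mathcal F$ and the values $z_j$ taken by the competing bids, let $x_j$ be the least grid point with $f(x_j)\ge z_j$, and let $y_j=\bar z_j$. Set $x_j=y_j=0$ if there is no such point or if the index $j$ is unused. Whenever $f(v_t)\ge m_t$, we have $m_t\le g(v_t)\le f(v_t)+2/T$. So $g$ is within $2$ of $f$ in total loss. If $\log n\le\Lambda$, this policy has regret $O(\sqrt{K\Lambda\log T})$. Otherwise policy (i) already meets that bound.

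Finally, apply \eqref{eq:generic} with these three policies as the experts. This adds $O(\sqrt\Lambda)$, which is dominated by each of the three terms. With hint intervals, no step uses $L$.\qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:sparse}}

Put $k=\lfloor\min\{K-1,\Lambda,\sqrt T\}\rfloor\ge1$ and $w=\frac14\min\{\Lambda/T,1/k\}$. Split time into blocks $i=0,\dots,k-1$ of lengths $T_i\ge T/(2k)$. In block $i$, use the private value $u_i=\frac12+2iw\le1$ and an independent copy of \eqref{eq:instance} with horizon $T_i$ and parameter $\eps_i=w/(u_i-iw)\in[w,2w]$. Map its prices by
\[
y\mapsto iw+(u_i-iw)\,y .
\]
This sends $0,\eps_i,1$ to $iw,(i+1)w,u_i$, and multiplies rewards by $u_i-iw\ge1/2$. Bids below $iw$ never win, so they do not help. The competing bids take at most $k+1\le K$ values.

Since $u_{i+1}-u_i=2w$, every choice of $f(u_i)\in\{iw,(i+1)w\}$ extends to some $f\in\mathcal F$. The oracle can therefore pick the better bid in each block separately. We have $\eps_i\le1/2$ and $\eps_iT_i\ge wT/(2k)\ge1/8$, so Lemma~\ref{lem:lower} gives total regret at least
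\[
\frac k{26}\sqrt{\frac{wT}{2k}}=\frac{\min\{\sqrt{k\Lambda},\sqrt T\}}{26\sqrt8}\ge c\min\{\sqrt{K\Lambda},\Lambda,\sqrt T\}.
\]
The last step uses $k\ge\frac14\min\{K,\Lambda,\sqrt T\}$ and $(\Lambda\sqrt T)^{1/2}\ge\min\{\Lambda,\sqrt T\}$.

For hint intervals, $\E|h_t-m_t|^q\le2w^{q+1}\le(L/T)^q$, so the instance is admissible with $\sigma_t\equiv L/T$. For single hints, every outcome has total error at most $w(2wT+k)\le\Lambda_1^2/T=L$, and we average over outcomes as before.\qed

\end{document}
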